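\documentclass[reqno]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{cons}[equation]{Construction}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\DPerm}{\mathcal{D}\mathsf{Perm}}
\newcommand{\DM}{\mathcal{DM}^{\mathrm{eff}}_{\mathrm{Nis}}}
\newcommand{\DAM}{\mathcal{DAM}_{\mathrm{Nis}}}
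\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\SmCor}{\mathsf{SmCor}(S;R)}
\newcommand{\FetCor}{\textup{\textsf{FétCor}}(S;R)}
\newcommand{\Cor}{\mathsf{Cor}}
\newcommand{\Sh}{\mathcal{S}\mathrm{h}}
\newcommand{\psigma}{\mathcal{P}_{\Sigma}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\et}{\textup{ét}}
\newcommand{\lw}{\mathrm{lwBorel}}
\newcommand{\Bor}{\mathrm{Borel}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\hyp}{\mathrm{hyp}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Smooth Artin motives and Borel completeness]{Smooth Artin motives and profinite Borel completeness: short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Fuhrmann asserts that smooth Nisnevich Artin motives over a connected noetherian scheme $S$ of finite dimension are equivalent to derived permutation modules for $\pi_1^{\et}(S)$. We reduce this assertion to a computation of the unit motive. This gives a short proof when $S$ is geometrically unibranch. In general, the comparison functor is an equivalence exactly when the constant sheaf has no higher Nisnevich cohomology on the finite étale covers of $S$, and the assertion is false for a nodal cubic. We also give short proofs of the two companion theorems on Borel completeness and étale sheaves, the second of which needs a related correction.
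\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky observed that Artin motives over a field are governed by permutation representations of its absolute Galois group \cite[§3.4]{voe00}. Balmer--Gallauer \cite[§7]{bg23} formulate this as a symmetric monoidal equivalence with the derived category of permutation modules.

Now let $S$ be a connected noetherian scheme of finite Krull dimension, $G$ its étale fundamental group and $R$ a commutative ring. Following Fuhrmann \cite{fuh26}, let $\DAM(S;R)$ be the localising subcategory of effective Nisnevich motives generated by the finite étale $S$-schemes. There is a symmetric monoidal functor
\[\Phi:\DPerm(G;R)\to\DAM(S;R)\]
which takes the permutation module of a finite $G$-set to the motive of the corresponding cover of $S$.
\begin{center}
\emph{For which base schemes is $\Phi$ an equivalence?}
\end{center}
The answer given in \cite[Theorem 5.19]{fuh26} is that it always is. In that generality the statement is false, so it cannot be proved as it stands. We prove it in every case in which it holds.

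\begin{thm*}[Theorems \ref{thm:unibranch} and \ref{thm:general}, Example \ref{ex:node}]
The functor $\Phi$ is an equivalence if and only if
\begin{equation}\label{eq:vanishing}
H^n_{\Nis}(X,R)=0\quad\text{for all $n>0$ and all finite étale $X\to S$.}
\end{equation}
This holds for every $R$ if $S$ is geometrically unibranch, for instance normal. If $S$ is a complex nodal cubic and $R\neq0$, there is no symmetric monoidal equivalence at all between $\DPerm(G;R)$ and $\DAM(S;R)$.
\end{thm*}

\noindent The argument in \cite{fuh26} constructs $\Phi$ from the Burnside category, checks the cohomological relations by computing multiplicities of cycles, and applies the Barr--Beck theorem. It then identifies the resulting algebra, using a vanishing statement for weight zero motivic cohomology quoted from \cite[Theorem 11.2.14]{cd19}. It is this vanishing that fails for the nodal cubic.

Our proof for a geometrically unibranch base needs none of these steps. Base change to a geometric point identifies finite étale correspondences with maps of permutation modules. By duality it remains to compute maps into the unit motive. The presheaf representing the unit is already local, by inspection of Nisnevich squares, so the Yoneda lemma finishes the proof. Comparing generators is the strategy of \cite{voe00,bg23} over a field, and \cite[Remark 5.25]{fuh26} suggests it over a base. The splitting of finite étale Nisnevich covers invoked in that remark also fails for the nodal cubic. The cohomological phenomenon itself is classical: see Weibel's study \cite{wei91} of $H^1_{\et}(-,\bZ)$, which includes its homotopy invariance and its vanishing on normal schemes.

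We also reprove the other two theorems in the introduction of \cite{fuh26}. The first is Theorem 3.30 there, and we obtain it in full generality.

\begin{thm*}[Theorem \ref{thm:borel}]
For any profinite group $G$ and any connective commutative ring spectrum $R$, there is a symmetric monoidal equivalence
\[\Mod_{R_G}(\Sp^G)_{\Bor}\simeq\Mod_{R_G}(\Sp^G)_{\lw}^h.\]
\end{thm*}

\noindent The second \cite[Theorem 5.40]{fuh26} is a $3\times3$ diagram comparing representations, equivariant spectra and sheaves with transfers. We prove it for every $S$ in Theorem \ref{thm:diagram}, with Nisnevich sheaves replaced by presheaves in one corner. The replacement is necessary in general and changes nothing under \eqref{eq:vanishing}.

Both proofs use the stalk $\colim_N X(G/N)$, whose homotopy groups already appear in \cite[Proposition 3.24]{fuh26}. The saving comes from describing levelwise Borel completion as the localisation at Čech nerves, which visibly preserves stalks. We then need no colimits of prestable categories, coinduction from closed subgroups or unseparated derived categories, and we never have to construct transfers on étale sheaves. For finite groups, the link between Borel completeness and descent goes back to Mathew--Naumann--Noel \cite[§6.3]{mnn17} and Clausen--Mathew \cite[§4.1]{cm21}.

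\medskip\noindent\textbf{Organisation of the paper.} Section \ref{sec:borel} treats Borel completeness, and Section \ref{sec:sheaves} relates it to sheaves and representations. Section \ref{sec:motives} proves the theorem on motives, using only Recollection \ref{rec:perm} from the earlier sections, and then assembles the diagram. We take definitions from \cite{fuh26}, but no proof relies on its results.

\medskip\noindent\textbf{Notations and conventions.} We work with $\infty$-categories \cite{lur09,lur17,lur18} and write $\map$ for mapping spectra. All $G$-sets are finite and continuous, and $N$ runs over the open normal subgroups of $G$. A localisation is a functor with a fully faithful right adjoint. The right orthogonal of a set $\mathcal E$ of objects in a presentable stable $\infty$-category is a localisation, with kernel the localising subcategory generated by $\mathcal E$. If this kernel is a tensor ideal, the localisation is symmetric monoidal in a unique way.

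\section{Borel completeness for profinite groups}\label{sec:borel}

In this section $G$ is a profinite group, $R$ is a connective commutative ring spectrum, and $R_G$ is its inflation to $G$-spectra.

\begin{rec}\label{rec:spg}
Put $\cM=\Mod_{R_G}(\Sp^G)$ and $[T]=R_G\otimes\Sigma^\infty_+T$ for a $G$-set $T$. The functor $[-]$ is symmetric monoidal and preserves finite coproducts, and the $[T]$ are self-dual compact generators. We write $X(T)=\map([T],X)$. The spectra $[T](T')$ are connective.

The category $\cM$ is the colimit along inflation of the corresponding categories for the groups $G/N$ (tensor the statement for $\Sp^G$ in \cite[§6]{bbb24} with $\Mod_R(\Sp)$). The right adjoint $(-)^N$ of inflation satisfies $X^N(T)=X(T)$ for $G/N$-sets $T$, and $X\simeq\colim_N\infl(X^N)$.
\end{rec}

\begin{defi}
Let $A=\colim_N[G/N]^\vee$. An object $X\in\cM$ is \emph{Borel complete} if it is right orthogonal to all $Y$ with $Y\otimes A\simeq0$. It is \emph{levelwise Borel complete} if $X^N$ is Borel complete for the finite group $G/N$, for every $N$. These objects span $\cM_{\Bor}$ and $\cM_{\lw}$, which carry the localised tensor products.
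\end{defi}

\begin{cons}\label{cons:cech}
For a surjection of $G$-sets $f:V\to T$, let
\[C_f=\operatorname{cofib}\bigl(\colim_{\Delta^{\mathrm{op}}}[V^{\times_T(\bullet+1)}]\to[T]\bigr).\]
We call $X$ a \emph{sheaf} if it is right orthogonal to all $C_f$. Equivalently, $T\mapsto X(T)$ is a sheaf for the topology of jointly surjective families. Let $L$ be the localisation onto sheaves. Since $[T']\otimes C_f\simeq C_{T'\times f}$, the kernel of $L$ is a tensor ideal. The \emph{stalk} of $X$ is
\[X_e=\colim_NX(G/N).\]
Taking stalks preserves colimits, as the $[G/N]$ are compact.
\end{cons}

\begin{lem}\label{lem:stalk}
Let $X\in\cM$.
\begin{enumerate}
\item We have $(X\otimes A)(T)\simeq\colim_NX(T\times G/N)\simeq\bigoplus_TX_e$. In particular, $X\otimes A\simeq0$ if and only if $X_e\simeq0$.
\item The map $X\to LX$ is an equivalence on stalks.
\item If $G$ is finite, then $LX\simeq0$ if and only if $X_e\simeq0$.
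\item $X$ is levelwise Borel complete if and only if it is a sheaf.
\end{enumerate}
\end{lem}
\begin{proof}
If $N$ acts trivially on $T$, then $(t,gN)\mapsto(gt,gN)$ is an isomorphism $\coprod_{t\in T}G/N\cong T\times G/N$, natural in $N$ and $T$. Together with duality and compactness, this gives (1).

The same isomorphism shows that $G/N\times f$ has a section once $N$ acts trivially on the source of the surjection $f$. So $[G/N]\otimes C_f\simeq0$ for all small $N$, and $(C_f)_e\simeq0$ by (1). The $C_f$ generate the kernel of $L$, which gives (2).

Let $G$ be finite and $X_e\simeq0$, so that $X\otimes[G]\simeq0$. For $f:G\to\ast$ we get $X\simeq X\otimes C_f$, which lies in the kernel of $L$. With (2), this proves (3).

For finite $G$, assertion (4) follows from (1) and (3). In general, every $f$ is a map of $G/N$-sets for some $N$, so $X$ is a sheaf if and only if all $X^N$ are.
\end{proof}

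We give $\cM_{\lw}$ the t-structure whose connective part is generated under colimits and extensions by the $L[T]$ \cite[Proposition 1.4.4.11]{lur17}. A sheaf $X$ is coconnective exactly when all $X(T)$ are. This is the t-structure of \cite{fuh26}. Indeed, the connective part there is by construction generated by the $L[G/N]$, and each $L[T]$ is a colimit of sums of these, by the Čech nerve of $T\times G/N\to T$ for small $N$. An object is \emph{acyclic} if all its homotopy objects vanish, and $\cM_{\lw}^h$ denotes the right orthogonal of the acyclic objects.

\begin{lem}\label{lem:acyclic}
A sheaf is acyclic if and only if its stalk vanishes.
\end{lem}
\begin{proof}
By Lemma \ref{lem:stalk}(2), the stalk functor on $\cM_{\lw}$ preserves colimits and sends $L[T]$ to the connective spectrum $[T]_e$. It also preserves coconnective objects, so it is t-exact.

It remains to show that an object $X$ of the heart with $X_e\simeq0$ is zero. Since $X$ is a sheaf with coconnective values, $\pi_0X(T)\to\pi_0X(T\times G/N)$ is injective for every $N$. Hence $\pi_0X(T)$ embeds in $\bigoplus_T\pi_0X_e=0$. Thus $X$ is both connective and $(-1)$-truncated, so it vanishes.
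\end{proof}

\begin{thm}\label{thm:borel}
The full subcategories $\cM_{\Bor}$ and $\cM_{\lw}^h$ of $\cM$ coincide, and so do their symmetric monoidal structures.
\end{thm}
\begin{proof}
By Lemma \ref{lem:stalk}, $\cM_{\Bor}$ is the right orthogonal of $\mathcal K=\{Y\mid Y_e\simeq0\}$. As $\mathcal K$ contains the $C_f$, Borel complete objects are sheaves. For a sheaf $X$ we have $\map(Y,X)\simeq\map(LY,X)$. By Lemmata \ref{lem:stalk}(2) and \ref{lem:acyclic}, the $LY$ with $Y\in\mathcal K$ are exactly the acyclic sheaves. So the subcategories agree, and both tensor products are induced by the same localisation of $\cM$.
\end{proof}

\section{Sheaves and representations}\label{sec:sheaves}

From now on $R$ is a discrete commutative ring. We realise the categories in the diagram as localisations of a single one.

\begin{rec}\label{rec:perm}
Let $\Mod(G;R)$ be the category of discrete $(G;R)$-modules, and $\perm(G;R)$ its full subcategory on the permutation modules $R(T)$ of finite $G$-sets. These are self-dual. Let
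\[\cD_G=\psigma(\perm(G;R);\Sp)\]
be the category of additive presheaves of spectra. It is compactly generated by the $R(T)$, and the mapping spectra between these are the discrete groups $\Hom_G(R(T),R(T'))$. Any additive symmetric monoidal functor from $\perm(G;R)$ to a presentably symmetric monoidal stable $\infty$-category extends uniquely to a symmetric monoidal left adjoint on $\cD_G$. Moreover, $\cD_G$ is the derived category of the category $\mathcal A$ of additive presheaves of abelian groups on $\perm(G;R)$.

By \cite{bg23} and \cite[Corollaries 3.18 and 4.8]{fuh25}, there are symmetric monoidal equivalences
\[\DPerm(G;R)\simeq\cD_G\simeq\Mod_{\underline R}(\Sp^G)\]
matching $R(T)$ with $\underline R\otimes\Sigma^\infty_+T$. Here $\underline R$ is the constant Mackey functor. We treat these equivalences as identifications.
\end{rec}

With $R(T)$ in place of $[T]$, Construction \ref{cons:cech} and Lemma \ref{lem:stalk}(1)--(3) apply verbatim to $\cD_G$. Let $\cD_G^{\hyp}\subseteq\cD_G^{\sh}\subseteq\cD_G$ consist of the objects that restrict to hypersheaves, respectively sheaves, on $G$-sets. Recall that a hypersheaf of spectra on $G$-sets with zero stalk is zero \cite[Example 2.5, §4.1]{cm21}.

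\begin{lem}\label{lem:hyp}
The subcategory $\cD_G^{\hyp}$ is the right orthogonal of the objects with zero stalk. If $G$ is finite, it equals $\cD_G^{\sh}$.
\end{lem}
\begin{proof}
The stalk of $R(T)$ is its underlying $R$-module. A hypercover $T_\bullet\to T$ is a weak equivalence of underlying simplicial sets, so the cofibre of $\colim R(T_\bullet)\to R(T)$ has zero stalk. These cofibres generate the kernel of the localisation onto $\cD_G^{\hyp}$, which therefore preserves stalks. As a hypersheaf with zero stalk is zero, the kernel consists exactly of the objects with zero stalk. The last claim is Lemma \ref{lem:stalk}(3).
\end{proof}

\begin{prop}\label{prop:reps}
The inclusions of permutation modules induce symmetric monoidal localisations
\[\cD_G\to\cD(\Mod(G;R))\qquad\text{and}\qquad\cD_G\to\colim_N\cD(\Mod(G/N;R)),\]
with local objects $\cD_G^{\hyp}$ and $\cD_G^{\sh}$ respectively. The colimit is taken along inflation in presentable $\infty$-categories.
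\end{prop}
\begin{proof}
The stalk functor $\mathcal A\to\Mod(G;R)$ is exact, preserves colimits and extends the inclusion of $\perm(G;R)$. So it derives to the first functor, and its right adjoint is $M\mapsto\Hom_G(-,M)$. The counit $\colim_NM^N\to M$ is an isomorphism. The derived right adjoint is computed termwise on K-injective complexes, so the derived counit is an equivalence as well. The first functor is thus a localisation, and Lemma \ref{lem:hyp} identifies its local objects.

Since $\perm(G;R)=\bigcup_N\perm(G/N;R)$, we have $\cD_G\simeq\colim_N\cD_{G/N}$. The second functor is the colimit of the first one for the groups $G/N$. Its right adjoint is therefore the limit of the inclusions $\cD_{G/N}^{\sh}\subseteq\cD_{G/N}$, which is the inclusion $\cD_G^{\sh}\subseteq\cD_G$.
\end{proof}

\begin{prop}\label{prop:equivariant}
Restriction of scalars along the canonical map $R_G\to\underline R$ induces symmetric monoidal equivalences $\cD_G^{\sh}\simeq\cM_{\lw}$ and $\cD_G^{\hyp}\simeq\cM_{\Bor}$.
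\end{prop}
\begin{proof}
The unit $R_{G/N}\to\underline R^N$ is an equivalence on the free $G/N$-orbit. By Lemma \ref{lem:stalk}(3), its cofibre is generated by the $C_f$ for $G/N$, so $L$ inverts its inflation $R_G\to\infl(\underline R^N)$. Passing to the colimit over $N$, we see that $L$ inverts $R_G\to\underline R$.

Restriction of scalars preserves the values $X(T)$, so $\cD_G^{\sh}$ consists of the $\underline R$-modules whose underlying object lies in $\cM_{\lw}$. As $L$ is symmetric monoidal, this gives
\[\cD_G^{\sh}\simeq\Mod_{L\underline R}(\cM_{\lw})\simeq\cM_{\lw}.\]
This equivalence preserves stalks. By Lemmata \ref{lem:stalk} and \ref{lem:hyp}, both $\cD_G^{\hyp}$ and $\cM_{\Bor}$ consist of the sheaves right orthogonal to all sheaves with zero stalk. Hence they correspond.
\end{proof}

\section{Smooth Artin motives}\label{sec:motives}

Let $S$ be connected, noetherian and of finite Krull dimension. Fix an algebraically closed field $k$ and a point $s:\operatorname{Spec}(k)\to S$, and put $G=\pi_1^{\et}(S,s)$. Smooth $S$-schemes are separated and of finite type. The functor $X\mapsto X_s$ identifies finite étale $S$-schemes with $G$-sets \cite[Exposé V]{sga1}, and we write $T\mapsto X_T$ for its inverse.

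\begin{rec}\label{rec:cor}
Let $\SmCor$ be the category of smooth $S$-schemes with morphisms the finite correspondences $\Cor_S(X,Y)\otimes R$ \cite[§9]{cd19}. Let $\FetCor$ be its full subcategory of finite étale schemes. We use three facts.
\begin{enumerate}
\item[(a)] If $Y$ is finite étale, $\Cor_S(X,Y)$ is free on the cycles $\langle W\rangle$ of the connected components $W$ of $X\times_SY$. In particular, the presheaf represented by $S$ restricts on $\Sm_S$ to $H^0(-,R)$, the locally constant functions \cite[10.2.5, 10.2.6]{cd19}.
\item[(b)] Base change along $s$ is an additive symmetric monoidal functor on finite correspondences \cite[§9.4]{cd19}. It takes the cycles $\langle W\rangle$ in (a), which are flat over $X$, to $\langle W_s\rangle$.
\item[(c)] For a Nisnevich cover $U\to X$, the complex
\[\cdots\to\Cor_S(-,U\times_XU)\to\Cor_S(-,U)\to\Cor_S(-,X)\to0\]
is exact after Nisnevich sheafification \cite[Proposition 10.3.3]{cd19}. Its terms are torsion-free, so this remains true after tensoring with $R$.
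\end{enumerate}
Fact (c) is not needed for geometrically unibranch $S$.
\end{rec}

\begin{rec}
The category $\DM(S;R)$ is the symmetric monoidal localisation of $\psigma(\SmCor;\Sp)$ onto those $F$ that restrict to $\bA^1$-invariant Nisnevich sheaves on $\Sm_S$. The motive $M(X)$ is the localisation of the presheaf represented by $X$, so $\map(M(X),F)\simeq F(X)$.

An additive presheaf is a Nisnevich sheaf if and only if it takes elementary Nisnevich squares to pullbacks \cite[Theorem 3.7.5.1]{lur18}. Hence $\DM(S;R)$ is closed under colimits of presheaves, and the $M(X)$ are compact. By definition, $\DAM(S;R)$ is the localising subcategory generated by the $M(X_T)$.
\end{rec}

\begin{lem}\label{lem:fibre}
The assignment $X\mapsto R(X_s)$ is an additive symmetric monoidal equivalence $\FetCor\simeq\perm(G;R)$, compatible with morphisms of schemes.
\end{lem}
\begin{proof}
Over $k$, finite étale schemes are finite sets, and correspondences between them are matrices, composed by matrix multiplication. So (b) gives a symmetric monoidal functor $X\mapsto R(X_s)$ to $R$-modules, which takes the graph of $f$ to $R(f_s)$. It takes the basis in (a) bijectively to the indicator matrices of the $G$-orbits in $X_s\times Y_s$. These form a basis of $\Hom_G(R(X_s),R(Y_s))$. Finally, every $G$-set is of the form $X_s$.
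\end{proof}

\begin{cons}
By Recollection \ref{rec:perm}, the composite
\[\perm(G;R)\simeq\FetCor\xrightarrow{\;M\;}\DAM(S;R)\]
extends to a symmetric monoidal left adjoint $\Phi:\cD_G\to\DAM(S;R)$. Let $\eta:H^0(-,R)\to M(S)$ be the localisation map of the presheaf represented by $S$.
\end{cons}

\begin{lem}\label{lem:criterion}
The functor $\Phi$ is an equivalence if and only if $\eta$ is an equivalence on every finite étale $S$-scheme.
\end{lem}
\begin{proof}
The functor $\Phi$ preserves colimits and takes the compact generators $R(T)$ to the compact generators $M(X_T)$. So it is an equivalence if and only if it induces equivalences on all $\map(R(T),R(T'))$. As $\Phi$ is symmetric monoidal and $R(T')$ is self-dual, we may replace $(T,T')$ by $(T\times T',\ast)$. By the Yoneda lemma, $\map(R(T),R)\to\map(M(X_T),M(S))$ is the value of $\eta$ on $X_T$.
\end{proof}

\begin{lem}\label{lem:unibranch}
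If $S$ is geometrically unibranch, then $H^0(-,R)$ is an $\bA^1$-invariant Nisnevich sheaf of spectra on $\Sm_S$. In particular, $H^n_{\Nis}(X,R)=0$ for $n>0$ and $X\in\Sm_S$.
\end{lem}
\begin{proof}
Homotopy invariance holds because $\pi_0(\bA^1_X)=\pi_0(X)$. Smooth $S$-schemes are geometrically unibranch \cite[Tag 0DQ2]{stacks}, so their irreducible components are disjoint. A dense open immersion between them is therefore bijective on $\pi_0$.

Consider an elementary square, given by an open $U\subseteq X$ and an étale map $p:V\to X$ which is an isomorphism over $(X\setminus U)_{\mathrm{red}}$. We may assume that $X$ is irreducible. If $U$ is empty, then $p$ and $p^{-1}(U)\to U$ are isomorphisms. Otherwise $U\subseteq X$ and $p^{-1}(U)\subseteq V$ are dense, the latter because $p$ is open. In both cases $H^0(-,R)$ inverts two parallel sides of the square, so it takes the square to a pullback of spectra.

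The last claim follows because the sheafification of $H^0(-,R)$ as a presheaf of spectra is $\mathbf R\Gamma_{\Nis}(-,R)$.
\end{proof}

\begin{thm}\label{thm:unibranch}
If $S$ is geometrically unibranch, there are symmetric monoidal equivalences
\[\Mod_{\underline R}(\Sp^G)\simeq\DPerm(G;R)\xrightarrow[\ \sim\ ]{\Phi}\DAM(S;R).\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:unibranch} the presheaf represented by $S$ is already local, so $\eta$ is an equivalence. Apply Lemma \ref{lem:criterion}.
\end{proof}

To settle the remaining base schemes, we compute $M(S)$ in general. We abbreviate $H^n_{\Nis}(X,R)$ to $H^n(X)$.

\begin{lem}\label{lem:mv}
Let $\nu:X'\to X$ be a finite morphism of noetherian schemes which is an isomorphism outside a closed subscheme $Z\subseteq X$, and put $Z'=Z\times_XX'$. There is an exact sequence, compatible with base change,
\[\cdots\to H^n(X)\to H^n(X')\oplus H^n(Z)\to H^n(Z')\to H^{n+1}(X)\to\cdots.\]
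\end{lem}
\begin{proof}
A finite algebra over a henselian local ring is a product of henselian local rings. So pushforward along a finite morphism is exact on Nisnevich sheaves, and the stalk of $\nu_*R$ at a point $u$ of an étale $X$-scheme is $R^P$, where $P$ is the set of points above $u$. It thus suffices to show that
\[0\to R_X\to R_{X'}\oplus R_Z\to R_{Z'}\to0\]
is exact, where all constant sheaves are pushed forward to $X$. Its stalk at $u$ is $0\to R\to R^P\oplus R\to R^P\to0$ if $u$ lies over $Z$, and $0\to R\to R\to0\to0$ otherwise. Both are exact.
\end{proof}

\begin{lem}\label{lem:homotopy}
For every noetherian scheme $X$, the map $H^*(X)\to H^*(\bA^1_X)$ is an isomorphism.
\end{lem}
\begin{proof}
The scheme $X$ is a cofiltered limit of schemes of finite type over $\bZ$ along affine maps \cite[C.9]{tt90}, and Nisnevich cohomology takes such limits to colimits \cite[Exposé VI, §8.7]{sga4}. So we may assume that $X$ is of finite type over $\bZ$. We induct on its dimension, starting with the empty scheme.

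Nilpotents do not change the Nisnevich site, so let $X$ be reduced. Its normalisation $X'\to X$ is finite, and is an isomorphism outside a nowhere dense closed subscheme $Z$. The claim holds for $Z$ and $Z'$ by induction, and for $X'$ by Lemma \ref{lem:unibranch} applied to its components. Now compare the sequences of Lemma \ref{lem:mv} for $X$ and $\bA^1_X$ using the five lemma.
\end{proof}

\begin{prop}\label{prop:unit}
On $\Sm_S$, the map $\eta$ is the canonical map $H^0(-,R)\to\mathbf R\Gamma_{\Nis}(-,R)$.
\end{prop}
\begin{proof}
Let $\gamma^*$ denote restriction to $\Sm_S$, let $a$ be Nisnevich sheafification on $\Sm_S$, and let $a^{\mathrm{tr}}$ be the localisation onto Nisnevich sheaves with transfers. The kernel of $a^{\mathrm{tr}}$ is generated by the $R$-linear complexes in (c). The functor $a\gamma^*$ kills them, since their homotopy sheaves vanish and Nisnevich sheaves on finite-dimensional noetherian schemes are hypercomplete \cite[Theorem 3.18]{cm21}. As $a\gamma^*$ preserves colimits, it inverts $F\to a^{\mathrm{tr}}F$ for every $F$. In other words, $\gamma^*a^{\mathrm{tr}}F\simeq a\gamma^*F$.

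If $F$ is represented by $S$, this sheaf is $\mathbf R\Gamma_{\Nis}(-,R)$. It is $\bA^1$-invariant by Lemma \ref{lem:homotopy}, so $a^{\mathrm{tr}}F\simeq M(S)$.
\end{proof}

\begin{thm}\label{thm:general}
The functor $\Phi:\DPerm(G;R)\to\DAM(S;R)$ is an equivalence if and only if \eqref{eq:vanishing} holds.
\end{thm}
\begin{proof}
Combine Lemma \ref{lem:criterion} and Proposition \ref{prop:unit}.
\end{proof}

\begin{rem}
Condition \eqref{eq:vanishing} also holds for every henselian local $S$, whose finite étale covers are sums of henselian local schemes.

For arbitrary $S$, the Barr--Beck step of \cite{fuh26} remains valid, with a different algebra. Since $\Phi$ preserves compact generators and $\cD_G$ is generated by dualisable objects, its right adjoint $\Psi$ is conservative, preserves colimits and satisfies the projection formula. So \cite[Proposition 5.29]{mnn17} gives $\DAM(S;R)\simeq\Mod_B(\cD_G)$ for $B=\Psi M(S)$. By Proposition \ref{prop:unit}, $B(T)\simeq\mathbf R\Gamma_{\Nis}(X_T,R)$.
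\end{rem}

\begin{ex}\label{ex:node}
Let $S$ be the complex nodal cubic, obtained from $\mathbb P^1$ by identifying two points, and let $R\neq0$. Lemmata \ref{lem:unibranch} and \ref{lem:mv}, applied to the normalisation, give an exact sequence
\[R\oplus R\xrightarrow{(a,b)\mapsto(a-b,\,a-b)}R^2\to H^1(S)\to0.\]
Hence $\Hom(M(S),\Sigma M(S))\cong H^1(S)\cong R$ by Proposition \ref{prop:unit}. In $\DPerm(G;R)$ the unit satisfies $\Hom(R,\Sigma R)=0$. So no symmetric monoidal equivalence between the two categories exists.

The failure of $\Phi$ can also be seen without computing any cohomology. For a prime $\ell$, a cycle of $\ell$ projective lines is a connected $\bZ/\ell$-cover $f$ of $S$. The normalisation lifts to it, so $f$ is a Nisnevich cover, and $\Phi$ kills the object $C_f$ of Construction \ref{cons:cech}. But $\pi_0C_f(\ast)$ is the cokernel $R/\ell$ of $R(\bZ/\ell)^G\to R$. Thus $\Phi$ is not even conservative for $R=\mathbb F_\ell$.
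\end{ex}

We end with the diagram. A sheaf or hypersheaf on $\FetCor$ is, by definition, an additive presheaf of spectra whose restriction to finite étale $S$-schemes is one.

\begin{thm}\label{thm:diagram}
There is a commutative diagram of symmetric monoidal functors, with horizontal equivalences and vertical localisations,
\[\begin{tikzcd}[column sep=small,cells={nodes={font=\small}}]
\DPerm(G;R)\ar[r,"\sim"]\ar[d]&\Mod_{\underline R}(\Sp^G)\ar[r,"\sim"]\ar[d]&\psigma(\FetCor;\Sp)\ar[d]\\
\colim_N\cD(\Mod(G/N;R))\ar[r,"\sim"]\ar[d]&\Mod_{R_G}(\Sp^G)_{\lw}\ar[r,"\sim"]\ar[d]&\Sh_{\et}(\FetCor;\Sp)\ar[d]\\
\cD(\Mod(G;R))\ar[r,"\sim"]&\Mod_{R_G}(\Sp^G)_{\Bor}\ar[r,"\sim"]&\Sh^\wedge_{\et}(\FetCor;\Sp).
\end{tikzcd}\]
If \eqref{eq:vanishing} holds, the top right corner equals $\Sh_{\Nis}(\FetCor;\Sp)$.
\end{thm}
\begin{proof}
Each column is the tower of localisations $\cD_G\to\cD_G^{\sh}\to\cD_G^{\hyp}$. This is Proposition \ref{prop:reps} for the left column, Proposition \ref{prop:equivariant} for the middle one, and Lemma \ref{lem:fibre} for the right one. These identifications define the horizontal functors and make the diagram commute.

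If $f$ is a Nisnevich cover between finite étale $S$-schemes, then $\Phi(C_f)\simeq0$. Under \eqref{eq:vanishing} this forces $C_f\simeq0$, so every additive presheaf is a Nisnevich sheaf.
\end{proof}

\begin{rem}
If $G$ has finite virtual cohomological dimension, every sheaf of $R$-modules on $G$-sets is a hypersheaf \cite[Corollaries 4.28 and 4.29]{cm21}. The lower two rows then agree.

One cannot put Nisnevich sheaves in the top right corner for all $S$. Over the complex nodal cubic, every finite étale scheme splits over the normalisation, so the Nisnevich and étale topologies on finite étale schemes coincide. The upper right vertical functor would then be an equivalence. For $R=\mathbb F_\ell$ the upper left one is not, since it kills the non-zero object $C_f$ of Example \ref{ex:node}.
\end{rem}

\end{document}
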